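\documentclass[a4paper,leqno]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title{First fractional eigenfunctions of arbitrary shape in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional Laplacian in a convex domain of $\R^n$, $n\geq3$, with the interaction with the complement weighted by $\beta\in[0,1]$. The value $\beta=1$ gives the restricted operator and $\beta=0$ the regional one. For every $\beta<1$ we show that the first eigenfunction can approximate any non-negative profile along a line, that its superlevel sets can have any number of components, and that the fundamental gap inequality fails. On symmetric domains the threshold $\beta=1$ for the shape is sharp. For $\beta=1$ we show that the gap inequality would imply the Brunn--Minkowski inequality for the first eigenvalue.
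\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and
\[
\nu(z)=\nu_n(z):=\frac{4^s\Gamma(n/2+s)}{\pi^{n/2}|\Gamma(-s)|}\,|z|^{-n-2s},\qquad z\in\R^n\setminus\{0\}.
\]
On functions vanishing outside a bounded domain $\Omega\subset\R^n$, the fractional Laplacian is the sum of two terms: one describes the jumps within $\Omega$, the other the jumps out of it. Giving a weight $\beta\in[0,1]$ to the second term, we obtain
\begin{equation}\label{operator}
\mathrm{p.v.}\int_\Omega\big(u(z)-u(z')\big)\,\nu(z-z')\,dz'+\beta\,\kappa_\Omega(z)\,u(z),
\qquad \kappa_\Omega(z):=\int_{\R^n\setminus\Omega}\nu(z-z')\,dz'.
\end{equation}
For $\beta=1$ this is the \emph{restricted} fractional Laplacian. For $\beta=0$ it is the \emph{regional} one, which generates the censored stable process \cite{BBC}. The intermediate values are operators with critical killing in the sense of \cite{CKSV}. The regional operator carries a Dirichlet condition only for $s>\frac12$, so we assume throughout that
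\begin{equation}\label{admissible}
\beta\in(0,1]\ \text{ and }\ s\in(0,1),\qquad\text{or}\qquad \beta=0\ \text{ and }\ s\in(\tfrac12,1).
\end{equation}
In a bounded convex domain, the Dirichlet realization of \eqref{operator} has eigenvalues $0<\lambda(\Omega)<\lambda_2(\Omega)\leq\dots$ and a positive first eigenfunction $\phi_\Omega$.

For the Laplacian, convexity of $\Omega$ has two celebrated consequences. The first eigenfunction is log-concave \cite{BL}, and the gap between the first two eigenvalues is at least $3\pi^2(\diam\Omega)^{-2}$ \cite{AC}. Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez \cite{BKM} asked how much of this survives for nonlocal operators, and conjectured that for $\beta=1$ the first eigenfunction of an interval is concave. Special values of $s$ were treated in \cite{BK04,BD}. Abatangelo and Jarohs \cite{AJ} proved the conjecture for $s>\frac12$, together with superharmonicity in balls up to dimension $11$. De Nitti, Fern\'andez-Real, Grube, and Prasad \cite{DFGP} then obtained superharmonicity for every $s$ and every open set, and log-concavity in balls. They also showed that log-concavity fails in thin ellipsoids. Gap estimates for $\beta=1$ in planar convex domains can be found in \cite{BK06,DK,Chen}.

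The ellipsoids of \cite{DFGP} leave the basic question untouched, since their eigenfunctions still decrease along every ray from the centre:
\begin{equation}\label{question}
\text{If $\Omega$ is convex, has $\phi_\Omega$ a single peak, and is $\lambda_2(\Omega)-\lambda(\Omega)$ at least of order $(\diam\Omega)^{-2}$?}
\end{equation}
Here the inradius of $\Omega$ is fixed. We show that for $n\geq3$ both answers are negative for all the operators \eqref{operator} with $\beta<1$, however close $\beta$ is to $1$. In fact, convexity does not restrict the profile of the eigenfunction at all.

\begin{theorem}\label{main}
Let $n\geq3$ and $\beta<1$.
\begin{enumerate}
\item Let $f:\R\to[0,\infty)$ be continuous and vanishing at infinity, and let $\eps>0$. There are a smooth bounded convex domain $\Omega\subset\R^n$ and a positive multiple $\phi$ of $\phi_\Omega$ such that
\[
|\phi(t,0,\dots,0)-f(t)|<\eps\qquad\text{for every }t\in\R.
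\]
\item For every $N\in\N$ there is a smooth bounded convex domain $\Omega\subset\R^n$, symmetric with respect to all coordinate hyperplanes, such that a superlevel set of $\phi_\Omega$ has at least $N$ connected components.
\end{enumerate}
\end{theorem}

In the mean square sense, one can prescribe a function of $n-2$ variables.

\begin{theorem}\label{main2}
Let $n\geq3$ and $\beta<1$. There is a convex hexagon $\omega\subset\R^2$ with the following property. For every non-negative $f\in L^2(\R^{n-2})$ of unit norm there are bounded convex domains $\Omega_j\subset\R^{n-2}\times\R^2$ and numbers $L_j\to\infty$ such that
\[
L_j^{(n-2)/2}\phi_{\Omega_j}(L_jt,y)\longrightarrow f(t)\,\phi_\omega(y)\qquad\text{in }L^2(\R^n).
\]
\end{theorem}

The gap inequality fails as well. Note that $n-1+2s>2$ in the next statement.

\begin{theorem}\label{gap}
Let $n\geq3$ and $\beta<1$. There are smooth bounded convex domains $\Omega\subset\R^n$, symmetric with respect to all coordinate hyperplanes, with inradius $1$ and arbitrarily large diameter, such that
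\[
\lambda_2(\Omega)-\lambda(\Omega)\leq C(n,s,\beta)\,(\diam\Omega)^{-(n-1+2s)}.
\]
\end{theorem}

The assumption $\beta<1$ in Theorem \ref{main}(2) is sharp. For $\beta=1$, Steiner symmetrization does not increase the energy. On a convex domain with these symmetries $\phi_\Omega$ is therefore non-increasing in each $|z_i|$, and its superlevel sets are star-shaped. Thus the restricted operator is the only member of the family for which this monotonicity holds.

We do not decide \eqref{question} for $\beta=1$ in domains without symmetry, nor for $n=2$. For $\beta=1$ our construction does, however, identify what a positive answer must contain.

\begin{theorem}\label{restricted}
Let $n\geq3$ and $\beta=1$. Suppose that $(\diam\Omega)^{n-1+2s}\big(\lambda_2(\Omega)-\lambda(\Omega)\big)\to\infty$ as $\diam\Omega\to\infty$ among the convex domains $\Omega\subset\R^n$ of inradius $1$. Then all bounded convex domains $K_0,K_1\subset\R^{n-1}$ satisfy
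\begin{equation}\label{BM}
\lambda(K_0+K_1)^{-\frac1{2s}}\geq\lambda(K_0)^{-\frac1{2s}}+\lambda(K_1)^{-\frac1{2s}}.
\end{equation}
\end{theorem}

Our domains are long and vary slowly. As for the Laplacian in narrow strips \cite{FS}, the eigenfunction is then governed by a Schr\"odinger operator whose potential is the first eigenvalue of the cross-section. The argument has three steps.
\begin{itemize}
\item For $\beta<1$, cutting a sharp tip off a convex set \emph{lowers} its first eigenvalue. This is proved in Section \ref{sec:section}.
\item Along a convex domain, the section may be shrunk by one convex function and cut by another. The two operations move the eigenvalue in opposite directions, so the potential is a difference of convex functions, which is essentially arbitrary. This is done in Sections \ref{sec:limit} and \ref{sec:pointwise}.
\item A potential with two wells of fixed depth produces a small gap. This is done in Section \ref{sec:gap}.
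\end{itemize}
The first step was suggested by the Robin Laplacian, whose first eigenvalue is not monotone under inclusion \cite{GS} and whose first eigenfunction need not be log-concave \cite{ACH}. Let us also mention that rearrangements can increase the regional energy \cite{LW}. A local boundedness estimate is deferred to Appendix \ref{app}.

\subsection{Notations}
The following definitions are used in every dimension. A \emph{convex domain} is a non-empty bounded convex open set $D$, and $d_D$ is the distance to $\partial D$. We write $\|\cdot\|$ for the $L^2$ norm, $\widehat u$ for the unitary Fourier transform, and
\[
[u]^2:=\frac12\iint\big(u(z)-u(z')\big)^2\nu(z-z')\,dz\,dz'=\big\|(-\Delta)^{s/2}u\big\|^2 .
\]
The space $\cH^s_0(D)$ consists of the functions in $H^s$ that vanish outside $D$; it contains $C_c^\infty(D)$ as a dense subspace. The quadratic form of \eqref{operator} on $\cH^s_0(D)$ is
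\begin{equation}\label{form}
\cE_D(u):=\frac12\iint_{D\times D}\big(u(z)-u(z')\big)^2\nu(z-z')\,dz\,dz'+\beta\int_D\kappa_Du^2=[u]^2-(1-\beta)\int_D\kappa_Du^2 .
\end{equation}
We normalize $\|\phi_D\|=1$. Note that $\lambda(\rho D)=\rho^{-2s}\lambda(D)$ for $\rho>0$.

\section{Set-up of the proofs}\label{sec:set-up}

\subsection{Basic properties}
The complement of a convex domain $D$ contains a half-space at distance $d_D(z)$ from $z\in D$. Hence $C^{-1}d_D^{-2s}\leq\kappa_D\leq Cd_D^{-2s}$, with $C$ independent of $D$. Moreover, there is $\theta>0$, depending only on $s$, $\beta$, and the dimension, such that
\begin{equation}\label{hardy}
\cE_D(u)\geq\theta\,[u]^2\qquad\text{and}\qquad \cE_D(u)\geq\theta\int_D\frac{u^2}{d_D^{2s}}\qquad\text{for }u\in\cH^s_0(D).
\end{equation}
For $\beta>0$ this is clear from \eqref{form}. For $\beta=0$ and $s>\frac12$ the second inequality is the Hardy inequality of Loss and Sloane \cite{LS} for convex domains, and it implies the first.

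In particular the spectrum is discrete. Since $\cE_D(|u|)<\cE_D(u)$ whenever $u$ changes sign, $\lambda(D)$ is simple and $\phi_D\geq0$. In dimension at least $2$ the function $\phi_D$ is bounded by Lemma \ref{lem:bound}, and it solves
\begin{equation}\label{equation}
\Ds\phi_D=\big(\lambda(D)+(1-\beta)\kappa_D\big)\phi_D\qquad\text{in }D.
\end{equation}
Recall that, if $u$ is bounded in $\R^n$ and $\Ds u$ is bounded in a ball, then these bounds control a H\"older norm of $u$ in any smaller ball \cite[Section 2]{RS}. So $\phi_D$ is continuous in $D$, and it is positive there by the strong maximum principle.

Testing the equation with $\eta^2\phi_D$, for $\eta$ bounded and Lipschitz, gives
\begin{equation}\label{gs}
\cE_D(\eta\phi_D)-\lambda(D)\|\eta\phi_D\|^2=\cG(\eta):=\frac12\iint\phi_D(z)\phi_D(z')\big(\eta(z)-\eta(z')\big)^2\nu(z-z')\,dz\,dz'.
\end{equation}

\begin{lemma}\label{lem:stability}
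Let $D_j$ and $D$ be convex domains with $D_j\to D$ in the Hausdorff distance. Then $\lambda(D_j)\to\lambda(D)$, $\lambda_2(D_j)\to\lambda_2(D)$, and $\phi_{D_j}\to\phi_D$ in $L^2$.
\end{lemma}

\begin{proof}
Every compact subset of $D$ is eventually contained in $D_j$, and $\kappa_{D_j}\to\kappa_D$ uniformly on it. Hence $\cE_{D_j}(v)\to\cE_D(v)$ for $v\in C_c^\infty(D)$. Conversely, let $v_j\in\cH^s_0(D_j)$ have bounded energy. By \eqref{hardy}, a subsequence converges in $L^2$ and almost everywhere to some $v\in\cH^s_0(D)$. Fatou's lemma, applied to the first expression in \eqref{form}, gives $\cE_D(v)\leq\liminf\cE_{D_j}(v_j)$. The claims follow from the min-max principle and the simplicity of $\lambda(D)$.
\end{proof}

\subsection{Slicing the energy}
Write $n=k+m$ with $k\geq1$ and $m\geq2$. Let $z=(x,y)\in\R^k\times\R^m$, with dual variables $(\xi,\zeta)$, and let $\Omega_x:=\{y:(x,y)\in\Omega\}$. For $u\in\cH^s_0(\Omega)$ we put
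\[
\cS(u):=\int_{\R^k}\cE_{\Omega_x}\big(u(x,\cdot)\big)\,dx,\qquad
\cT(u):=\iint\Big((|\xi|^2+|\zeta|^2)^s-|\zeta|^{2s}\Big)|\widehat u|^2\,d\xi\,d\zeta .
\]
By concavity of $r\mapsto r^s$,
\begin{equation}\label{symbol}
s\min\{|\xi|^2,1\}\,(1+|\zeta|^2)^{s-1}\leq(|\xi|^2+|\zeta|^2)^s-|\zeta|^{2s}\leq s|\xi|^2|\zeta|^{2s-2}.
\end{equation}
In particular,
\begin{equation}\label{Tupper}
\cT(u)\leq s\int_{\R^k}\|\nabla_xu(x,\cdot)\|_-^2\,dx,\qquad\text{where}\quad\|w\|_-^2:=\int_{\R^m}|\zeta|^{2s-2}|\widehat w|^2\,d\zeta .
\end{equation}
Since $m\geq2$, we have $\|w\|_-\leq C\|w\|$ for all $w$ supported in a fixed ball.

\begin{lemma}\label{lem:slicing}
If $\beta=1$, then $\cE_\Omega=\cS+\cT$ for every convex domain $\Omega$. For general $\beta$, assume that
\[
\Omega=\{(x,y):b_i\cdot y<p_i(x),\ i=1,\dots,N\},
\]
where the $b_i$ are unit vectors and the $p_i:\R^k\to\R$ are concave with Lipschitz constant $\sigma\leq\frac12$. Then
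\[
\big|\cE_\Omega(u)-\cS(u)-\cT(u)\big|\leq C(n,s,\beta,N)\,\sigma\,\cS(u)\qquad\text{for }u\in\cH^s_0(\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{form} and Plancherel's identity,
\[
\cE_\Omega(u)-\cS(u)-\cT(u)=(1-\beta)\int_\Omega\big(\kappa_{\Omega_x}(y)-\kappa_\Omega(x,y)\big)u^2 .
\]
In view of \eqref{hardy}, it is enough to bound the difference in brackets by $C\sigma d_{\Omega_x}(y)^{-2s}$. Integrating $\nu_n$ over $j$ of the variables gives $\nu_{n-j}$. Hence $\kappa_{\Omega_x}(y)=\kappa_{\R^k\times\Omega_x}(x,y)$. Moreover, the symmetric difference of $\Omega_{x+x'}$ and $\Omega_x$ is covered by the slabs $\{y':|b_i\cdot y'-p_i(x)|\leq\sigma|x'|\}$. With $d_i:=p_i(x)-b_i\cdot y\geq d_{\Omega_x}(y)$ we get
\[
\big|\kappa_{\Omega_x}(y)-\kappa_\Omega(x,y)\big|\leq\sum_{i=1}^N\int_{\R^k}\int_{|r-d_i|\leq\sigma|x'|}\nu_{k+1}(x',r)\,dr\,dx'.
\]
On the domain of integration, $|x'|+|r|\geq d_i+|x'|/2$. So the $i$-th term is at most
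\[
C\int_{\R^k}\frac{\sigma|x'|}{(d_i+|x'|)^{k+1+2s}}\,dx'=C\sigma d_i^{-2s}.\qedhere
\]
\end{proof}

\section{The cross-section}\label{sec:section}

In Sections \ref{sec:section}--\ref{sec:pointwise} we assume $\beta<1$. For $m\geq2$, $\delta\in(0,1]$, and $\tau\in(0,1]$ let
\[
|y|_*:=|y_1|+\frac1\delta\max_{2\leq j\leq m}|y_j|,\qquad
\omega_\tau:=\{y\in\R^m:|y|_*<1,\ |y_1|<\tau\},\qquad\Lambda(\tau):=\lambda(\omega_\tau).
\]
Thus $\omega_1$ is a double pyramid with tips at $\pm e_1$, and $\omega_\tau$ is obtained by cutting the tips off.

\begin{lemma}\label{lem:cut}
If $\delta$ is small enough, then $\Lambda(1-r)<\Lambda(1)$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_{\omega_1}$ and $\varrho(y)=1-|y_1|$. For $r>0$ set
\[
T_r:=\{y\in\omega_1:\varrho(y)<r\},\qquad
\alpha(r):=\Big(r^{-m}\int_{T_r}\phi^2\Big)^{1/2},\qquad
b(r):=\sum_{j\geq1}2^{-2sj}\alpha(2^jr).
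\]
We first show that $\phi$ decays faster than $\varrho^s$ at the tips. The constants $C$ and $C_1$ below do not depend on $\delta$. Since $|T_r|\leq Cr^m$, we have $\int_{T_r}\phi\leq Cr^m\alpha(r)$.

Let $\eta_r:=\min\{1,(2-\varrho/r)_+\}$. This function equals $1$ on $T_r$, vanishes on $\omega_1\setminus T_{2r}$, and has Lipschitz constant $1/r$. The pairs of points in $T_{4r}\times T_{4r}$ contribute at most $Cr^{-2s}\int_{T_{4r}}\phi^2$ to $\cG(\eta_r)$. Any other contributing pair has one point in $T_{2r}$ and the other in $T_{2^jr}\setminus T_{2^{j-1}r}$ for some $j\geq3$. These points are at distance at least $2^{j-2}r$. Therefore
\begin{equation}\label{Geta}
\cG(\eta_r)\leq Cr^{m-2s}\alpha(4r)^2+Cr^m\alpha(2r)\sum_{j\geq3}(2^jr)^{-2s}\alpha(2^jr)\leq Cr^{m-2s}b(r)^2 .
\end{equation}
On $T_r$ we have $d_{\omega_1}\leq\delta r$. For $r\leq r_0:=\min\{1,\Lambda(1)^{-1/(2s)}\}$, \eqref{hardy} and \eqref{gs} give
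\[
\theta(\delta r)^{-2s}r^m\alpha(r)^2\leq\cE_{\omega_1}(\eta_r\phi)\leq\Lambda(1)(2r)^m\alpha(2r)^2+\cG(\eta_r)\leq Cr^{m-2s}b(r)^2,
\]
that is, $\alpha(r)\leq C_1\delta^sb(r)$. Fix $\delta$ so small that $C_1\delta^s\sum_{j\geq1}2^{-sj/2}\leq1$. Since $\alpha(r)\leq r^{-m/2}$, there is $K$ such that
\[
\alpha(r)\leq Kr^{3s/2}
\]
for $r\geq r_0$. If this inequality holds for $r\geq2^{-i}r_0$, then by the choice of $\delta$ it holds for $r\geq2^{-i-1}r_0$. So it holds for all $r>0$, and \eqref{Geta} yields $\cG(\eta_r)\leq CK^2r^{m+s}$.

Now take $v:=(1-\eta_r)\phi\in\cH^s_0(\omega_{1-r})$. For $y\in\omega_{1-r}$,
\[
\kappa_{\omega_{1-r}}(y)-\kappa_{\omega_1}(y)=\int_{T_r}\nu_m(y-y')\,dy'\geq c\,r^m
\]
with $c=c(m,s,\delta)>0$. By \eqref{form} and \eqref{gs},
\[
\cE_{\omega_{1-r}}(v)\leq\cE_{\omega_1}(v)-(1-\beta)c\,r^m\|v\|^2\leq\big(\Lambda(1)-(1-\beta)c\,r^m\big)\|v\|^2+CK^2r^{m+s}.
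\]
As $\|v\|\to1$ for $r\to0$, the claim follows.
\end{proof}

From now on $\delta$ is fixed as in Lemma \ref{lem:cut}.

\begin{lemma}\label{lem:derivative}
There are $\tau_0\in(0,1)$, $q>0$, and a vector field $\Xi\in C_c^\infty(\R^m;\R^m)$ with the following properties. Let $\omega:=\omega_{\tau_0}$, $\varphi:=\phi_\omega$, $\lambda_0:=\Lambda(\tau_0)$, and $\Phi_h:=\mathrm{id}+h\Xi$. Then $\Phi_h(\omega)=\omega_{\tau_0+h}$ for small $|h|$ and, as $h\to0$,
\[
\Lambda(\tau_0+h)=\lambda_0+qh+o(h),\qquad
\frac{\cE_{\omega_{\tau_0+h}}(\varphi\circ\Phi_h^{-1})}{\|\varphi\circ\Phi_h^{-1}\|^2}=\lambda_0+qh+o(h).
\]
\end{lemma}

\begin{proof}
Let first $\tau_0\in(0,1)$ be arbitrary. Take $\chi\in C_c^\infty((0,1))$ with $\chi(\tau_0)=(1-\tau_0)^{-1}$, and choose $\Xi$ equal to $\chi(|y_1|)(\operatorname{sgn}(y_1)e_1-y)$ near $\overline{\omega_1}$. Then $\Phi_h$ moves each point of $\omega_1$ along the ray from the nearer tip, and for small $|h|$ it is a diffeomorphism of $\R^m$ mapping $\omega$ onto $\omega_{\tau_0+h}$. Let $J_h$ be its Jacobian.

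For $v\in\cH^s_0(\omega)$ we have $\|v\circ\Phi_h^{-1}\|^2=\int v^2J_h$. Also, $\cE_{\omega_{\tau_0+h}}(v\circ\Phi_h^{-1})$ is obtained from the first expression for $\cE_\omega(v)$ in \eqref{form} by multiplying the kernel, in both terms, by
\[
J_h(y)J_h(y')\Big(\frac{|y-y'|}{|\Phi_h(y)-\Phi_h(y')|}\Big)^{m+2s}=1+h\,w(y,y')+O(h^2).
\]
Here $w$ is bounded and the error is uniform. Hence the Rayleigh quotient $R_h(v)$ of $v\circ\Phi_h^{-1}$ satisfies
\[
R_h(v)=R_0(v)\big(1+h\,\ell(v)+O(h^2)\big)
\]
uniformly in $v$, where $\ell$ is bounded and continuous on $\cH^s_0(\omega)\setminus\{0\}$. Let $v_h\geq0$ minimize $R_h$, with $\|v_h\|=1$. Then $R_0(v_h)\to\lambda_0$, so $v_h\to\varphi$ in $\cH^s_0(\omega)$ because $\lambda_0$ is simple. Consequently,
\[
\lambda_0\big(1+h\,\ell(v_h)+O(h^2)\big)\leq\Lambda(\tau_0+h)\leq R_h(\varphi)=\lambda_0\big(1+h\,\ell(\varphi)+O(h^2)\big).
\]
This proves both expansions with $q=\lambda_0\ell(\varphi)$.

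So $\Lambda$ is differentiable in $(0,1)$, and it is continuous in $(0,1]$ by Lemma \ref{lem:stability}. By Lemma \ref{lem:cut} and the mean value theorem, $\tau_0$ can be chosen with $q=\Lambda'(\tau_0)>0$.
\end{proof}

\section{The limit of long domains}\label{sec:limit}

Let $P,Q:\R^k\to\R$ be smooth convex functions with bounded gradients, such that
\begin{equation}\label{PQ}
P(t)\to\infty\ \text{ as }|t|\to\infty,\qquad 0\leq Q(t)\leq\eps_0P(t)\ \text{ for large }|t|.
\end{equation}
The small constant $\eps_0=\eps_0(m,s,\beta)$ is fixed in the proof below. For large $L$ we define
\begin{equation}\label{OmegaL}
\begin{gathered}
\rho(x):=1-L^{-2}P(x/L),\qquad\tau(x):=\tau_0\rho(x)-L^{-2}Q(x/L),\\
\Omega^L:=\{(x,y):|y|_*<\rho(x),\ |y_1|<\tau(x)\}.
\end{gathered}
\end{equation}
Since $\rho$ and $\tau$ are concave, $\Omega^L$ is a convex domain. Lemma \ref{lem:slicing} applies to it with $\sigma\leq CL^{-3}$. Set
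\begin{equation}\label{W}
a:=s\|\varphi\|_-^2,\qquad W:=2s\lambda_0P-qQ .
\end{equation}
We will see that $W\to\infty$ at infinity. Let $\mu$ be the first eigenvalue of $-a\Delta+W$ in $\R^k$, and let $f_W$ be its positive normalized eigenfunction.

\begin{proposition}\label{prop:limit}
Let $U_L(t,y):=L^{k/2}\phi_{\Omega^L}(Lt,y)$. As $L\to\infty$,
\[
L^2\big(\lambda(\Omega^L)-\lambda_0\big)\to\mu,\qquad U_L\to f_W\otimes\varphi\ \text{ in }L^2(\R^n),\qquad\cT(\phi_{\Omega^L})=O(L^{-2}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the potential.} Let $V_L(t):=L^2\big(\lambda(\Omega^L_{Lt})-\lambda_0\big)$, with $V_L(t)=+\infty$ if the section is empty. Whenever $\rho>0$ and $0<\tau\leq\rho$, we have
\[
\Omega^L_x=\rho\,\omega_{\tau_0+h},\qquad h=h(x):=-\frac{Q(x/L)}{L^2\rho(x)} .
\]
By scaling and Lemma \ref{lem:derivative}, $V_L\to W$ locally uniformly. We claim that, for $|t|$ larger than a constant independent of $L$,
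\begin{equation}\label{confine}
V_L(t)\geq\lambda_0\min\{sP(t),L^2\}.
\end{equation}
By \eqref{hardy} there is $\rho_*\in(0,1)$ such that $\lambda(D)\geq2\lambda_0$ for every convex domain $D\subset\rho_*\omega_1$. This settles the case $\rho\leq\rho_*$. If $\rho>\rho_*$, put $\epsilon:=1-\rho=L^{-2}P(t)\in[0,1)$. Then $|h|\leq\eps_0\epsilon/\rho_*$ by \eqref{PQ}. If $\eps_0$ is small enough, Lemma \ref{lem:derivative} gives
\[
\lambda(\Omega^L_{Lt})=\rho^{-2s}\Lambda(\tau_0+h)\geq(1+2s\epsilon)(\lambda_0-2q|h|)\geq\lambda_0(1+s\epsilon),
\]
which proves \eqref{confine}. In particular $W\to\infty$ at infinity, and $V_L\geq-C$ in $\R^k$.

\emph{Step 2: the upper bound.} Let $g\in C_c^\infty(\R^k)$ with $\|g\|=1$, and set
\[
u(x,y):=L^{-k/2}g(x/L)\,v_x(y),\qquad v_x:=\varphi\circ\Psi_x^{-1},\qquad\Psi_x:=\rho(x)\,\Phi_{h(x)} .
\]
All the following estimates are uniform for $x/L\in\operatorname{supp}g$. We have $v_x\in\cH^s_0(\Omega^L_x)$ and $v_x\to\varphi$ in $L^2$. Lemma \ref{lem:derivative} gives
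\[
\cS(u)=\lambda_0\|u\|^2+L^{-2}\int Wg^2+o(L^{-2}),\qquad\|u\|\to1 .
\]
Next, $\partial_{x_j}v_x=-X\cdot\nabla v_x=v_x\operatorname{div}X-\operatorname{div}(v_xX)$, where $X=(\partial_{x_j}\Psi_x)\circ\Psi_x^{-1}$. On a fixed ball containing the supports, the $C^1$ norm of $X$ is $O(L^{-3})$. Therefore
\[
\|\partial_{x_j}v_x\|_-\leq C\|v_x\operatorname{div}X\|+C\|v_xX\|_{H^s}\leq CL^{-3}.
\]
Since also $\|v_x-\varphi\|_-\to0$, \eqref{Tupper} yields $\cT(u)\leq L^{-2}\big(a\|\nabla g\|^2+o(1)\big)$. The error in Lemma \ref{lem:slicing} is $O(L^{-3})$. Taking the infimum over $g$, we obtain
\[
\limsup_{L\to\infty}L^2\big(\lambda(\Omega^L)-\lambda_0\big)\leq\mu .
\]

\emph{Step 3: compactness.} Write $\phi=\phi_{\Omega^L}$ and $U_L(t)=U_L(t,\cdot)$. By Lemma \ref{lem:slicing}, $\cS(\phi)\leq C$ and $\cS(\phi)+\cT(\phi)\leq\lambda(\Omega^L)+CL^{-3}$. Hence
\begin{multline}\label{three}
\int V_L(t)\|U_L(t)\|^2dt+L^2\int\Big(\cE_{\Omega^L_{Lt}}\big(U_L(t)\big)-\lambda(\Omega^L_{Lt})\|U_L(t)\|^2\Big)dt+L^2\cT(\phi)\\
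\leq L^2\big(\lambda(\Omega^L)-\lambda_0\big)+o(1)\leq\mu+o(1).
\end{multline}
The first term is bounded below and the other two are non-negative, so all three are bounded. In particular $\cT(\phi)=O(L^{-2})$.

By \eqref{confine}, the mass of $U_L$ in $\{|t|>R\}$ is small for $R$ large, uniformly for large $L$. The same is true of the mass of $\widehat U_L$ in $\{|\zeta|>R\}$, because $\iint|\zeta|^{2s}|\widehat U_L|^2\leq\cS(\phi)/\theta$. Finally, rescaling \eqref{symbol} gives
\[
\iint\min\{|\xi|^2,L^2\}(1+|\zeta|^2)^{s-1}|\widehat U_L|^2\leq s^{-1}L^2\cT(\phi)\leq C,
\]
which controls large $|\xi|$ when $|\zeta|\leq R$. By the Riesz--Kolmogorov criterion, every sequence $L\to\infty$ has a subsequence along which $U_L\to U$ in $L^2(\R^n)$.

\emph{Step 4: the limit.} For $t$ in a bounded set, the sections $\Omega^L_{Lt}$ converge uniformly to $\omega$. By Lemma \ref{lem:stability}, their first eigenfunctions converge to $\varphi$ and their spectral gaps are bounded below. As the second term in \eqref{three} is bounded, we deduce that $U=g\otimes\varphi$, with $g\geq0$ and $\|g\|=1$. Moreover,
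\[
L^2\cT(\phi)=\iint L^2\Big((L^{-2}|\xi|^2+|\zeta|^2)^s-|\zeta|^{2s}\Big)|\widehat U_L|^2,
\]
and the multiplier converges pointwise to $s|\xi|^2|\zeta|^{2s-2}$. Fatou's lemma in \eqref{three} gives
\[
a\|\nabla g\|^2+\int Wg^2\leq\liminf L^2\big(\lambda(\Omega^L)-\lambda_0\big)\leq\mu .
\]
Hence $g=f_W$, and equality holds throughout.
\end{proof}

Because $q>0$, the potential in \eqref{W} is a difference of convex functions. This leaves enough freedom to reach every profile.

\begin{lemma}\label{lem:dense}
The positive multiples of the functions $f_W$ are dense among the non-negative functions in $L^2(\R^k)$. For $k=1$ they are also uniformly dense among the non-negative continuous functions vanishing at infinity, and even functions can be approximated using even $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $K$ be a smooth positive radial function that coincides with the Bessel kernel of $(1-\Delta)^{-1}$ outside the unit ball. It suffices to approximate functions $f=g+\epsilon K$, with $0\leq g\in C_c^\infty(\R^k)$ and $\epsilon>0$. We may assume $\|f\|=1$. The potential
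\[
W_0:=a\Big(\frac{\Delta f}f-1\Big)
\]
is smooth and compactly supported, and $(-a\Delta+W_0)f=-af$. Since $f>0$ and the essential spectrum is $[0,\infty)$, the number $-a$ is the lowest eigenvalue of $-a\Delta+W_0$, and it is simple and isolated.

Choose $M>0$ so large that $W_0+qQ$ is convex for $Q(t):=M\sqrt{1+|t|^2}$. Let $\vartheta:\R\to[0,\infty)$ be smooth and convex, zero on $(-\infty,0]$, and of slope $2M/\eps_0$ near $+\infty$. For $R\geq1$ put
\[
P(t):=\frac{W_0(t)+qQ(t)}{2s\lambda_0}+\vartheta(|t|-R).
\]
Then \eqref{PQ} holds, and $W=W_0+2s\lambda_0\vartheta(|\cdot|-R)\geq W_0$. As $R\to\infty$ we have $\int(W-W_0)f^2\to0$. So $f_W$ is a minimizing family for the quadratic form of $-a\Delta+W_0$, and $f_W\to f$ in $H^1(\R^k)$. For $k=1$ this implies uniform convergence. The construction preserves evenness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $m=2$ and $k=n-2$, so that $\omega$ is a hexagon. Combine Proposition \ref{prop:limit} and Lemma \ref{lem:dense} by a diagonal argument.
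\end{proof}

\section{The pointwise shape}\label{sec:pointwise}

Here $k=1$ and $m=n-1$. By Lemma \ref{lem:stability}, for each large $L$ we can choose a smooth convex domain $D^L$, with the same reflection symmetries as $\Omega^L$ and within Hausdorff distance $1/L$ of it, such that
\[
\lambda(D^L)\leq\lambda(\Omega^L)+1,\qquad\|\phi_{D^L}-\phi_{\Omega^L}\|\leq1/L .
\]

\begin{proposition}\label{prop:pointwise}
Let $u_L:=L^{1/2}\phi_{D^L}$ and $f:=f_W$. As $L\to\infty$, uniformly in $t\in\R$ and $y\in\R^m$,
\begin{align}
u_L(Lt,y)&\leq C(n,s,\beta)\sqrt{\|f\|_\infty f(t)}+o(1),\label{upper}\\
u_L(Lt,0)&=f(t)\varphi(0)+o(1).\label{axis}
\end{align}
\end{proposition}

\begin{proof}
We first show that, for $\chi_1\in C_c^\infty(\R)$ and $\chi_2\in C_c^\infty(\R^m)$,
\begin{equation}\label{weak}
H_L(t):=\iint u_L(Lt+x,y)\,\chi_1(x)\chi_2(y)\,dx\,dy\longrightarrow f(t)\int\chi_1\int\varphi\chi_2\qquad\text{uniformly in }t.
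\end{equation}
We may replace $u_L$ here by $L^{1/2}\phi_{\Omega^L}$, as the two differ by at most $L^{-1/2}$ in $L^2$. Then \eqref{weak} holds in $L^2(\R)$ by Proposition \ref{prop:limit}. Let $G(x):=\int\phi_{\Omega^L}(x,y)\chi_2(y)\,dy$. By \eqref{symbol} and the Cauchy--Schwarz inequality in $\zeta$,
\[
\|H_L'\|^2\leq CL^2\int\min\{\xi^2,1\}|\widehat G|^2\,d\xi\leq CL^2\|\chi_2\|_{H^{1-s}}^2\,\cT(\phi_{\Omega^L})\leq C .
\]
Since $\|w\|_\infty^2\leq2\|w\|\,\|w'\|$ for $w\in H^1(\R)$, the convergence is uniform.

For large $L$, all sections of $D^L$ lie in a fixed ball. With non-negative $\chi_1$ and $\chi_2$, \eqref{weak} gives
\[
M_L(x_0):=\int_{\{|x-x_0|<2\}}u_L\leq Cf(x_0/L)+o(1)\qquad\text{uniformly in }x_0 .
\]
By Lemma \ref{lem:bound},
\[
u_L(x_0,y)\leq C\big(\|u_L\|_\infty M_L(x_0)\big)^{1/2}+C\sum_{j\in\mathbb Z}\frac{M_L(x_0+j)}{(1+|j|)^{n+2s}} .
\]
As $f$ is bounded and uniformly continuous, the sum is at most $Cf(x_0/L)+o(1)$. Taking the supremum and absorbing, we obtain $\|u_L\|_\infty\leq C\|f\|_\infty+o(1)$, and then \eqref{upper}.

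Because $f$ vanishes at infinity, \eqref{upper} reduces \eqref{axis} to bounded $t$. Let $t_L\to t$. The functions $u_L(Lt_L+x,y)$ are uniformly bounded. By \eqref{equation}, so are their fractional Laplacians in a fixed ball around the origin. They are thus equicontinuous near the origin. By \eqref{weak}, their only possible limit there is $f(t)\varphi(y)$. This proves \eqref{axis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:dense} there are $P$, $Q$, and $c>0$ with $\|cf_W-f\|_\infty<\eps/2$. The function
\[
\phi(z):=\frac{c}{\varphi(0)}\,u_L(Lz)
\]
is a first eigenfunction of $\Omega:=L^{-1}D^L$. For large $L$, claim (1) follows from \eqref{axis}.

For (2), choose $f$ even, with $0\leq f\leq1$, equal to $1$ at $t=1,\dots,N$, and equal to $0$ at the half-integers. Take $P$ and $Q$ even, so that $\Omega$ is symmetric with respect to all coordinate hyperplanes. For large $L$ we have $\phi(j,0)>1-\eps$ for $j=1,\dots,N$. By \eqref{upper}, $\phi\leq C(n,s,\beta)\sqrt\eps$ on the hyperplanes $\{x=j+\frac12\}$. If $\eps$ is small, the points $(j,0)$ lie in different components of $\{\phi>\frac12\}$.
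\end{proof}

\section{The spectral gap}\label{sec:gap}

We keep $k=1$ and $m=n-1\geq2$, and we allow again $\beta=1$.

\begin{lemma}\label{lem:wells}
Let $t_0,c,R>0$, and let $\Omega\subset(-2L,2L)\times\{|y|<R\}$ be a convex domain such that
\begin{enumerate}
\item[(a)] $\cE_\Omega(u)\geq(\lambda(\Omega)+c)\|u\|^2$ for all $u\in\cH^s_0(\Omega)$ vanishing for $|x|\geq t_0L$;
\item[(b)] $\int_{\{x>0\}}\phi_\Omega^2=\frac12$.
\end{enumerate}
Then $\lambda_2(\Omega)-\lambda(\Omega)\leq CL^{1-n-2s}$ for $L\geq C$, where $C=C(n,s,t_0,c,R)$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_\Omega$, $\ell:=t_0L/(n+1)$, and $M_j:=\int_{\{|x|<j\ell\}}\phi^2$. Fix $0\leq j\leq n$. Consider a function $\eta=\eta(x)$ with $|\eta|\leq1$ and Lipschitz constant $2/\ell$, which is constant on each of the half-lines $\pm x\geq(j+\frac12)\ell$. We claim that
\begin{equation}\label{Gwell}
\cG(\eta)\leq CL^{-2}M_{j+1}+CL^{1-n-2s}.
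\end{equation}
The pairs with $|x-x'|\geq\ell/2$ contribute at most $CL^{-n-2s}\|\phi\|_{L^1}^2$, and $\|\phi\|_{L^1}^2\leq|\Omega|\leq CL$. Any other pair with $\eta(x)\neq\eta(x')$ lies in $\{|x|<(j+1)\ell\}$. For these pairs we use $2\phi(z)\phi(z')\leq\phi(z)^2+\phi(z')^2$ and
\[
\int_\Omega|x-x'|^2\nu(z-z')\,dz'\leq C,
\]
which holds because the sections are bounded and $n+2s>3$. This proves \eqref{Gwell}.

For $1\leq j\leq n$, take $\eta=1$ on $\{|x|\leq j\ell\}$ and $\eta=0$ on $\{|x|\geq(j+\frac12)\ell\}$. Then (a) and \eqref{gs} give $cM_j\leq\cG(\eta)$. Starting from $M_{n+1}\leq1$ and iterating \eqref{Gwell}, we obtain
\[
M_1\leq CL^{-2n}+CL^{1-n-2s}\leq CL^{1-n-2s}.
\]
Now take $j=0$ and $\eta=\pm1$ for $\pm x\geq\ell/2$. By (b), $\bar\eta:=\int\eta\phi^2=O(M_1)$. So $(\eta-\bar\eta)\phi$ is orthogonal to $\phi$ and has squared norm $1-O(M_1)$. By \eqref{gs}, $\lambda_2(\Omega)-\lambda(\Omega)\leq2\cG(\eta)$ for large $L$, and \eqref{Gwell} concludes the proof.
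\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Lemma \ref{lem:cut}, there is $\tau_1\in(0,1)$ with $\Lambda(\tau_1)<\Lambda(1)$. Consider the convex domain
\[
\Omega:=\Big\{(x,y):|y|_*<\min\Big\{1,2-\frac{|x|}L\Big\},\ |y_1|<1-(1-\tau_1)\frac{|x|}L\Big\}.
\]
It is symmetric with respect to all coordinate hyperplanes, so (b) holds. Lemma \ref{lem:slicing} applies with $\sigma\leq1/L$. The section at $x=0$ is $\omega_1$, and the section at $x=L$ is $\omega_{\tau_1}$.

We test with
\begin{equation}\label{test}
u(x,y)=L^{-1/4}g\big(L^{-1/2}(x-L)\big)\,v(y),\qquad g\in C_c^\infty(\R),\quad v\in C_c^\infty(\omega_{\tau_1}),\quad\|g\|=1.
\end{equation}
Then $\cS(u)\to\cE_{\omega_{\tau_1}}(v)$, and $\cT(u)\to0$ by \eqref{Tupper}. Hence $\limsup_{L\to\infty}\lambda(\Omega)\leq\Lambda(\tau_1)$. On the other hand, by continuity of $\Lambda$ there are $t_0,c>0$ such that $\lambda(\Omega_x)\geq\Lambda(\tau_1)+2c$ for $|x|\leq t_0L$. So Lemma \ref{lem:slicing} gives (a) for large $L$, and Lemma \ref{lem:wells} applies.

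The diameter of $\Omega$ is comparable to $L$ and its inradius is comparable to $1$. It remains to replace $\Omega$ by a nearby smooth symmetric convex domain, using Lemma \ref{lem:stability}, and to rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
Suppose that \eqref{BM} fails, and let $r_i:=\lambda(K_i)^{-1/(2s)}$. The sets $K_0/r_0$ and $K_1/r_1$ have first eigenvalue $1$. Their convex combination $(K_0+K_1)/(r_0+r_1)$ has first eigenvalue larger than $1$. By Lemma \ref{lem:stability} we can pass to a subsegment, and find convex domains $K_\pm\subset\R^{n-1}$ with
\[
\lambda(K_-)=\lambda(K_+)=1,\qquad\lambda\Big(\frac{1-t}2K_-+\frac{1+t}2K_+\Big)>1\quad\text{for }|t|<1 .
\]
For $\rho\in[1-\eps,1+\eps]$, let $\Omega(\rho)\subset(-L,L)\times\R^{n-1}$ be the convex domain whose section at $x=Lt$ is $\frac{1-t}2K_-+\frac{1+t}2\rho K_+$. Let $V_\rho(t)$ be the first eigenvalue of this section. By scaling,
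\begin{equation}\label{Vrho}
V_\rho(t)\geq\Big(\frac{1-t}2+\frac{1+t}2\rho\Big)^{-2s},\qquad V_\rho(-1)=1,\qquad V_\rho(1)=\rho^{-2s}.
\end{equation}
Recall that $\cE_{\Omega(\rho)}=\cS+\cT$. Test functions like \eqref{test}, supported just inside either end, show that
\[
\int V_\rho(x/L)\,\phi_{\Omega(\rho)}^2\leq\lambda(\Omega(\rho))\leq\min\{1,\rho^{-2s}\}+o(1)\qquad\text{as }L\to\infty,
\]
uniformly in $\rho$. Since $V_1(0)>1$, condition (a) holds for all $\rho\in[1-\eps,1+\eps]$ and all large $L$, provided $\eps$, $t_0$, and $c$ are small.

By \eqref{Vrho} and the last inequality, the mass $\int_{\{x>0\}}\phi_{\Omega(\rho)}^2$ tends to $1$ for $\rho=1+\eps$, and to $0$ for $\rho=1-\eps$. It depends continuously on $\rho$ by Lemma \ref{lem:stability}. Hence, for each large $L$, some $\rho$ satisfies (b). Lemma \ref{lem:wells} then provides convex domains with inradius comparable to $1$, diameter comparable to $L$, and gap at most $CL^{1-n-2s}$. After rescaling, this contradicts the assumption.
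\end{proof}

\appendix

\section{A local bound for the first eigenfunction}\label{app}

The next estimate follows the nonlocal De Giorgi iteration of \cite{DKP}. We include the proof because the balls may meet the boundary and the constant must not depend on the domain.

\begin{lemma}\label{lem:bound}
Let $n\geq2$, let $D\subset\R^n$ be a convex domain with $\lambda(D)\leq\bar\lambda$, and let $u$ be a positive multiple of $\phi_D$. For every $z_0\in\R^n$,
\[
\|u\|_{L^\infty(B_1(z_0))}\leq C(n,s,\beta,\bar\lambda)\Big(\|u\|_{L^2(B_2(z_0))}+I\Big),\qquad I:=\int_{\R^n}\frac{u(z)}{(1+|z-z_0|)^{n+2s}}\,dz .
\]
\end{lemma}

\begin{proof}
All balls are centred at $z_0$. Let $K\geq I$ and, for $j\geq0$,
\[
r_j:=1+2^{-j},\qquad w_j:=\big(u-K(1-2^{-j})\big)_+,\qquad Y_j:=K^{-2}\int_{B_{r_j}}w_j^2 .
\]
Let $0\leq\eta\leq1$ be equal to $1$ in $B_{r_{j+1}}$, vanish outside $B_{(r_j+r_{j+1})/2}$, and have Lipschitz constant $2^{j+2}$. Write $w=w_{j+1}$, and use a prime for evaluation at $z'$. Pointwise we have $u\geq w$ and
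\[
(u-u')(\eta^2w-\eta'^2w')\geq(w-w')(\eta^2w-\eta'^2w')=(\eta w-\eta'w')^2-ww'(\eta-\eta')^2 .
\]
Testing the equation with $\eta^2w$ therefore gives
\[
\cE_D(\eta w)\leq\bar\lambda\int\eta^2uw+\frac12\iint ww'(\eta-\eta')^2\,\nu(z-z')\,dz\,dz'.
\]
Where $w>0$ we have $w_j\geq2^{-j-1}K$. Hence $uw\leq2^{j+2}w_j^2$ and $w\leq2^{j+1}w_j^2/K$.

In the double integral, the pairs in $B_{r_j}\times B_{r_j}$ contribute at most $C4^jK^2Y_j$. The remaining pairs contribute at most
\[
C2^{j(n+2s)}I\int_{B_{r_j}}w\leq C2^{j(n+2s+1)}K^2Y_j .
\]
So $\cE_D(\eta w)\leq Cb^jK^2Y_j$ for some $b=b(n,s)>1$. Moreover, $|\{w>0\}\cap B_{r_j}|\leq4^{j+1}Y_j$. By \eqref{hardy} and the Sobolev and H\"older inequalities,
\[
Y_{j+1}\leq CK^{-2}\,\cE_D(\eta w)\,\big|\{w>0\}\cap B_{r_j}\big|^{2s/n}\leq C(4b)^j\,Y_j^{1+2s/n}.
\]
It follows that $Y_j\to0$ if $Y_0$ is smaller than a constant depending only on $n,s,\beta,\bar\lambda$. This is the case for $K=I+C\|u\|_{L^2(B_2)}$ with $C$ large, and then $u\leq K$ in $B_1$.
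\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} N. Abatangelo and S. Jarohs, \emph{On the shape of the first fractional eigenfunction}, Potential Anal. \textbf{60} (2024), 1461--1486.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{ACH} B. Andrews, J. Clutterbuck, and D. Hauer, \emph{Non-concavity of the Robin ground state}, Camb. J. Math. \textbf{8} (2020), 243--310.

\bibitem{BD} R. Ba\~nuelos and D. DeBlassie, \emph{On the first eigenfunction of the symmetric stable process in a bounded Lipschitz domain}, Potential Anal. \textbf{42} (2015), 573--583.

\bibitem{BK04} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

\bibitem{BK06} R. Ba\~nuelos and T. Kulczycki, \emph{Spectral gap for the Cauchy process on convex, symmetric domains}, Comm. Partial Differential Equations \textbf{31} (2006), 1841--1878.

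\bibitem{BKM} R. Ba\~nuelos, T. Kulczycki, and P. J. M\'endez-Hern\'andez, \emph{On the shape of the ground state eigenfunction for stable processes}, Potential Anal. \textbf{24} (2006), 205--221.

\bibitem{BBC} K. Bogdan, K. Burdzy, and Z.-Q. Chen, \emph{Censored stable processes}, Probab. Theory Related Fields \textbf{127} (2003), 89--152.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{Chen} R. Chen, \emph{Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains}, arXiv:2611.30610 (2026).

\bibitem{CKSV} S. Cho, P. Kim, R. Song, and Z. Vondra\v{c}ek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}, J. Math. Pures Appl. \textbf{143} (2020), 208--256.

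\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube, and H. Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686 (2026).

\bibitem{DKP} A. Di Castro, T. Kuusi, and G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{DK} B. Dyda and T. Kulczycki, \emph{Spectral gap for stable process on convex planar double symmetric domains}, Potential Anal. \textbf{27} (2007), 101--132.

\bibitem{FS} L. Friedlander and M. Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. \textbf{170} (2009), 337--354.

\bibitem{GS} T. Giorgi and R. G. Smits, \emph{Monotonicity results for the principal eigenvalue of the generalized Robin problem}, Illinois J. Math. \textbf{49} (2005), 1133--1143.

\bibitem{LW} D. Li and K. Wang, \emph{Symmetric radial decreasing rearrangement can increase the fractional Gagliardo norm in domains}, Commun. Contemp. Math. \textbf{21} (2019), 1850059.

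\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on general domains}, J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\end{thebibliography}

\end{document}
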